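\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Expect}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\barPhi}{\overline\Phi}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\title{Exact Simes inequalities for weakly dependent\\ two-sided Gaussian tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Simes test is conjectured to control the type I error for two-sided Gaussian tests under every correlation matrix. We prove the exact inequality for $m$ tests at level $\alpha$ under two conditions on each row of the matrix. The number of large entries is at most a small power of $m/\alpha$, and the squared entries are polynomially small on average. Signs, rank and the distance of correlations from $\pm1$ are unrestricted, and the matrix may be dense. We also identify all equality cases.

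It follows that the test is valid for every correlation matrix when $\alpha\le c_0m^{-C_0}$, with absolute constants. At any fixed level and for large $m$, it is valid when the spectral norm is at most $m^{\varepsilon}$, for an absolute $\varepsilon>0$, and when correlations decay at any polynomial rate. Earlier results allowing arbitrary correlations required bounded degree or independent blocks of size $O(\log\log m)$. The conjecture for all matrices at a fixed level remains open, and we do not evaluate our constants.
\end{abstract}

\section{Introduction}

The test of \citet{simes} rejects a global null hypothesis if, for some $k$, the $k$th smallest of $m$ p-values is at most $k\alpha/m$. Its size is exactly $\alpha$ under independence and at most $\alpha$ under positive regression dependence on a subset (PRDS) \citep{sarkar,by}. Two-sided Gaussian p-values need not satisfy PRDS. The test is nevertheless believed to be valid for them under any correlation \citep{bodnar,chi}.

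Let $Z\sim N_m(0,\Sigma)$, where $\Sigma$ is a possibly singular correlation matrix, and let $P_i=2\barPhi(|Z_i|)$. Write
\begin{equation}\label{eq:F}
 F_\Sigma(\alpha)=\Prob\{P_{(k)}\le k\alpha/m\text{ for some }1\le k\le m\}.
\end{equation}
We say that the test is valid when $F_\Sigma(\alpha)\le\alpha$. Let $\mathcal E_m$ be the set of correlation matrices with all entries in $\{0,1,-1\}$. These describe independent groups of statistics that agree up to sign within each group, and they give $F_\Sigma(\alpha)=\alpha$.

The strongest general results on exact validity are due to \citet{zhang}. For each $m$, he proves validity for all $\Sigma$ below a level $a_m>0$, with no rate for $a_m$. At a fixed level and for large $m$, he treats sparse matrices: bounded covariance degree, independent blocks of size of order $\log\log m$, and degree of order $\log m/\log\log m$ under a cap on the correlations. He asks how fast the blocks and degrees may grow. These classes exclude models as basic as a first-order autoregression, in which no correlation is zero.

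We prove one theorem that contains all these validity statements and needs no zero correlations (Theorem~\ref{thm:main}). It has three consequences. First, $a_m$ can be taken polynomial in $1/m$ (Corollary~\ref{cor:small}). Second, blocks and degrees may grow polynomially with unrestricted correlations, and more generally so may the spectral norm (Corollary~\ref{cor:norm}). Third, the test is valid in high dimension whenever correlations decay at some polynomial rate (Corollary~\ref{cor:decay}). The last class includes long-memory sequences and dense matrices whose rank is an arbitrarily small power of $m$.

We do not settle the whole conjecture. At a fixed level, our conditions exclude, for example, a common factor with loadings bounded away from zero. All our statements concern the global null.

\section{Validity under weak dependence}

The natural small parameter is the first Simes threshold, $t=\alpha/m$. It is small when the level is small and also when the dimension is large.

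\begin{theorem}\label{thm:main}
For every $0<\eta\le1$ there are $\delta\in(0,1/2)$ and $t_0>0$ with the following property. Suppose that $t=\alpha/m\le t_0$, that $0<\alpha\le1-t^\delta$, and that every row $i$ of $\Sigma$ satisfies
\begin{align}
 \#\{j:|\Sigma_{ij}|>\delta\}&\le t^{-\delta},\label{eq:A}\\
 t\sum_j\Sigma_{ij}^2&\le t^{\eta}.\label{eq:B}
\end{align}
Then $F_\Sigma(\alpha)\le\alpha$, with equality if and only if $\Sigma\in\mathcal E_m$.
\end{theorem}

The proof gives $\delta$ proportional to $\eta^4$. Condition~\eqref{eq:A} limits the number of large correlations but says nothing about their values. Condition~\eqref{eq:B} holds if the average squared correlation in each row is at most $m^{-\eta}$. It holds for every matrix if $\alpha\le t^\eta$.

\subsection{Three consequences}

In each corollary, equality holds only for $\Sigma\in\mathcal E_m$.

\begin{corollary}[Every correlation matrix]\label{cor:small}
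There are absolute constants $c_0,C_0>0$ such that $F_\Sigma(\alpha)\le\alpha$ for every $m$, every $\Sigma$ and every $0<\alpha\le c_0m^{-C_0}$.
\end{corollary}

\begin{proof}
Take $\eta=1/2$ and $C_0=1/\delta$. For small $c_0$ we have $t\le t_0$, $\alpha\le1-t^\delta$ and $m\le t^{-\delta}$. The last inequality gives both row conditions.
\end{proof}

\begin{corollary}[Polynomial spectral norm]\label{cor:norm}
There is an absolute $\varepsilon>0$ such that, for every $a<1$, there is $t_1>0$ for which $F_\Sigma(\alpha)\le\alpha$ whenever
\[
 0<\alpha\le a,\qquad \alpha/m\le t_1,\qquad \max_i\sum_j\Sigma_{ij}^2\le(m/\alpha)^{\varepsilon}.
\]
The last condition holds if $\|\Sigma\|_{\rm op}\le m^\varepsilon$. In particular, it holds if each row has at most $m^\varepsilon$ nonzero entries, as for independent blocks of size at most $m^\varepsilon$.
\end{corollary}

\begin{proof}
Take $\eta=1/2$ and $\varepsilon=\delta/2$. Then \eqref{eq:B} holds, and a row has at most $\delta^{-2}t^{-\delta/2}\le t^{-\delta}$ entries above $\delta$ in absolute value when $t$ is small. Finally, $(\Sigma^2)_{ii}\le\|\Sigma\|_{\rm op}$, and $\|\Sigma\|_{\rm op}$ is at most the largest absolute row sum.
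\end{proof}

\begin{corollary}[Any polynomial decay]\label{cor:decay}
Fix $a<1$ and $C,\gamma>0$. There is $t_1>0$ such that $F_\Sigma(\alpha)\le\alpha$ whenever $0<\alpha\le a$, $\alpha/m\le t_1$, and the $k$th largest absolute entry of each row of $\Sigma$ is at most $Ck^{-\gamma}$ for every $k$.
\end{corollary}

\begin{proof}
We may assume $\gamma<1/2$. Then $t\sum_j\Sigma_{ij}^2\le C'\alpha m^{-2\gamma}\le C't^{2\gamma}$, which gives \eqref{eq:B} with $\eta=\gamma$ for small $t$. A row has at most $(C/\delta)^{1/\gamma}$ entries above $\delta$ in absolute value.
\end{proof}

The requirement $\alpha/m\le t_1$ covers all levels up to $a$ once $m\ge1/t_1$. It also covers all dimensions once $\alpha\le t_1$.

\subsection{Outline of the proof}

The deficit $\alpha-F_\Sigma(\alpha)$ can be arbitrarily small under our conditions, so errors must be measured against the deficit itself. There are four steps.

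\paragraph{1. The deficit as a sum of jumps.}
Raise $Z_i$ from zero to infinity while holding the regression residuals of the other statistics fixed. The Benjamini--Hochberg (BH) count jumps whenever a pivotal statistic crosses its threshold. The deficit equals a weighted sum of the upward jumps minus the same sum of the downward jumps (Lemma~\ref{lem:jump}). This identity retains the whole dependence structure.

\paragraph{2. Close pairs.}
If $Z_i$ has a strongly correlated neighbor, we construct an event on which raising $Z_i$ brings that neighbor into the rejection set. The resulting upward jump outweighs all downward jumps caused by statistics close to $Z_i$ (Lemma~\ref{lem:close}).

\paragraph{3. Distant pairs.}
A statistic with small correlation $\rho$ to $Z_i$ causes jumps of order $|\rho|$ in both directions. Its two tails cancel at that order and leave a gain of order $\rho^2$. The difficulty is that changing tails also moves every other statistic. We differentiate this effect and use the two tails of a third statistic to obtain a second cancellation (Lemma~\ref{lem:distant}). Summed over all pairs, the remainder is a vanishing fraction of the gains from steps 2 and 3.

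\paragraph{4. Nearly identical statistics.}
Steps 2 and 3 assume that distinct statistics are at least a small power of $t$ apart. We arrange this by replacing each statistic with a nearby member of a net. Apart from a very rare event, the replacement can only create rejections, and we show that it does not spoil the inequality (Appendix~\ref{app:contraction}).

\section{Related work and covariance examples}

\subsection{Earlier results}

The inequality is known for two tests \citep{samuelcahn} and when the absolute values are multivariate totally positive of order two \citep{karlin,sarkar}. Theorem~\ref{thm:main} implies the validity and equality statements in Theorems 2.1, 4.1, 5.1, 5.2 and 6.1 of \citet{zhang}. It does not imply his asymptotic expansion of the deficit or his result for three tests at level $0.05$.

\citet{wei} proves $F_\Sigma(\alpha)\le e\alpha$ for all $m$, $\Sigma$ and $\alpha$. In each fixed dimension he also obtains the exact inequality near independence and near a family of rank-two matrices. \citet{shangguo} bound the false discovery rate (FDR) of BH, up to a factor free of $m$, under logarithmically decaying correlations. Limit theorems under weak dependence, such as those of \citet{clarkehall}, do not decide on which side of $\alpha$ the size falls.

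Two restrictions in our setting matter. One-sided Gaussian tests can violate the inequality already for a negatively correlated pair \citep{samuelcahn}. When some null hypotheses are false, the FDR of two-sided BH can exceed its nominal level \citep{dobriban,lei}.

Several of our tools have precedents. Writing the rejection probability as a sum of shares goes back to \citet{by}. \citet{fithian} follow the BH count along a regression line in order to calibrate a modified procedure, and \citet{lyuwang} bound threshold crossings along this line to first order. Replacing near copies by one of their members, and the rank argument behind Lemma~\ref{lem:replace}, come from \citet{zhang}. Our main new ingredients are the double cancellation in Lemma~\ref{lem:distant} and the pathwise lower bound in Lemma~\ref{lem:close}. The latter avoids requiring all other p-values to be large, an event whose probability is exponentially small in the cluster size.

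\subsection{Examples}

Corollary~\ref{cor:decay} applies to every stationary Gaussian sequence, or field on $\mathbb Z^d$, whose correlations are bounded by a negative power of the distance. Autoregressive moving average models and fractional Gaussian noise are included, and the spectral density may vanish.

For a dense singular example, let $x_1,\dots,x_m$ be independent $N_n(0,I)$ covariates with $n=\lceil m^\kappa\rceil$, where $0<\kappa<1$. Test each covariate against an independent $N_n(0,I)$ response $y$ using $Z_j=x_j^Ty/\|x_j\|$. Given the covariates, $\Sigma$ has rank $n$ and no zero entry. Since $\Prob(|\Sigma_{ij}|>s)\le2e^{-ns^2/2}$ for $i\ne j$, all off-diagonal entries are at most $m^{-\kappa/3}$ in absolute value with probability tending to one. For such covariates and large $m$, the Simes test is exactly valid at all levels up to any fixed $a<1$.

Our classes also contain the three-dimensional failures of PRDS in \citet[Section~7.4]{zhang} as principal submatrices. The results therefore do not follow from positive dependence.

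\section{Concluding remarks}

At a fixed level, a counterexample in high dimension would need a row with polynomially many large correlations, or a row whose average squared correlation is not polynomially small. Our argument bounds sums over the first $K$ thresholds term by term, where $K$ exceeds the largest cluster size. This is why \eqref{eq:A} involves a small exponent, and removing that condition would require cancellation across thresholds. The constants produced by the proof are far too weak to certify a realistic dimension at level $0.05$.

\section*{How to read the proofs}

Appendix~\ref{app:ranks} controls large ranks. Appendix~\ref{app:separated} proves the inequality for separated statistics with multiplicities, and Appendix~\ref{app:contraction} removes the separation.

\paragraph{Parameters.}
Put $r=\eta/C_1$, $\theta=r^2/C_2$ and $\delta=\theta^2/C_3$, where the large absolute constants $C_1,C_2,C_3$ are chosen in that order. Each $O(\cdot)$ in an exponent stands for a positive absolute multiple that does not depend on these three constants. We take $t$ sufficiently small in terms of $\eta$, and put
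\[
 c=\sqrt{2\log(1/t)},\qquad D=t^{-\delta},\qquad K=\lceil t^{-\theta}\rceil,\qquad X=10c,\qquad\lambda=t^{\eta/2}.
\]
Constants and fixed powers of $c$ are then at most $t^{-\delta}$. Note also that $m\le1/t$.

\paragraph{Thresholds.}
Let $\phi$ be the standard normal density, let $p(x)=2\barPhi(x)$, and define $c_k$ by $p(c_k)=kt$. This defines $c_K$ even if $K>m$, although ranks never exceed $m$. For $x\ge0$ we have $p(x)\le e^{-x^2/2}$ and $x\le\phi(x)/\barPhi(x)\le x+1$. Hence
\begin{equation}\label{eq:quant}
 (1-\theta)c\le c_k\le c\ \text{ and }\ t\le\phi(c_k)\le cKt\quad(k\le K),\qquad
 c_k-c_{k+1}\ge\frac1{(k+1)(c+1)}\quad(k<m).
\end{equation}
We often use the fact that a normal density with variance at most one is at most $\phi(y)$ at distance $y\ge1$ or more from its mean.

\paragraph{Counts.}
Rank $k$ \emph{crosses} if at least $k$ p-values are at most $kt$. The BH count $R$ is the largest crossing rank, or zero if there is none. When $R>0$, exactly $R$ p-values are at most $Rt$, and these are \emph{rejected}. Lowering p-values cannot decrease $R$. Raising an unrejected p-value or lowering a rejected one leaves $R$ unchanged.

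\appendix

\section{Large ranks}\label{app:ranks}

We use the Maurey--Pisier inequality \citep[Theorem~2.2]{pisier}. If $G$ is standard Gaussian and $f$ is Lipschitz, then $\Expect|f(G)-\Expect f(G)|^{2n}\le C(n)\,\Expect\|\nabla f(G)\|^{2n}$, where $C(n)$ does not depend on the dimension.

\begin{lemma}\label{lem:rank}
Let $Y\sim N_m(0,(\rho_{jl}))$ have unit variances. Suppose each row has at most $D^2$ entries above $\delta$ in absolute value and satisfies $t\sum_l\rho_{jl}^2\le Dt^\eta$. If $\alpha\le1-t^\delta$, then the event
\[
 \mathcal B=\bigl\{\#\{j:|Y_j|\ge c_k-t^2\}\ge k-3D\ \text{ for some }K<k\le m\bigr\}
\]
has probability at most $t^{500}$.
\end{lemma}

\begin{proof}
Fix $k>K$ and put $\kappa=1-\alpha\ge t^\delta$. Define $c'$ by $p(c')=(1+\kappa/2)kt$, so that $c_k-c'\ge\kappa/(4c+4)$. Choose a $t^{-2\delta}$-Lipschitz function $\psi$ with
$\one\{|y|\ge c_k-t^2\}\le\psi(y)\le\one\{|y|\ge c'\}$.
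The sum $S=\sum_j\psi(Y_j)$ has mean at most $(1-\kappa/2)k$. The event for this $k$ therefore implies $S-\Expect S\ge t^\delta k/4$.

Put $\xi_j=\one\{|Y_j|\ge c'\}$ and $n=\lceil504/\theta\rceil$. We claim that, for any $b_j\in[0,1]$,
\begin{equation}\label{eq:moment}
 \Bigl\|\sum_jb_j\xi_j\Bigr\|_{2n}\le t^{-O(n\delta)}\Bigl(kt\sum_jb_j+1\Bigr).
\end{equation}
Expand the $2n$th power. Scan each tuple of indices in order, and keep an index if its absolute correlation with every index already kept is at most $\delta$. If $s$ indices are kept, each signed sum of the corresponding variables has variance at most $s(1+s\delta)$. The probability that all their indicators equal one is thus at most
\[
 2^s\exp\{-sc'^2/(2+2s\delta)\}\le\{4(c+1)kt\}^s\,t^{-4n^2\delta}.
\]
An index that is not kept has at most $2nD^2$ possible values, given the earlier ones. Summing over the tuples proves \eqref{eq:moment}.

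Let $N=\sum_j\xi_j$ and $M_j=\sum_l|\rho_{jl}|\xi_l$. By Cauchy--Schwarz, $t\sum_l|\rho_{jl}|\le t^{\eta/2-\delta}\le t^\theta$. Since $kt^\theta\ge1$, \eqref{eq:moment} gives
\[
 \|N\|_{2n}\le t^{-O(n\delta)}k,\qquad \|M_j\|_{2n}\le t^{\theta-O(n\delta)}k.
\]
View $S$ as a function of a standard Gaussian vector. Then $\|\nabla S\|^2\le t^{-4\delta}N\max_jM_j$, and so
\[
 \Expect\|\nabla S\|^{2n}\le t^{-4n\delta}\sum_j\|N\|_{2n}^n\|M_j\|_{2n}^n\le k^{2n}t^{n\theta-1-O(n^2\delta)}.
\]
The Maurey--Pisier and Markov inequalities bound the probability for this $k$ by $t^{n\theta-1-O(n^2\delta)}$. For large $C_3$ this is at most $t^{502}$. Now sum over $k$.
\end{proof}

\section{Separated representatives}\label{app:separated}

In this appendix $(Z_i)_{i\in I}$ has correlation matrix $\Gamma=(\rho_{ij})$. The p-value of the \emph{representative} $Z_i$ is repeated $w_i$ times, where $\sum_iw_i=m$. Let $F$ be the rejection probability of the resulting $m$ tests.

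\begin{proposition}\label{prop:sep}
Suppose that $\alpha\le1-t^\delta$, that $\Gamma$ satisfies \eqref{eq:A} and \eqref{eq:B}, that $1\le w_i\le D$, and that $1-\rho_{ij}^2\ge t^{4\theta}/4$ for $i\ne j$. Then
\[
 \alpha-F\ge t^3\sum_{i\ne j}\rho_{ij}^2.
\]
\end{proposition}

Replacing $\Gamma$ by $(1-\epsilon)\Gamma+\epsilon\,\mathrm{Id}$ preserves the hypotheses. Moreover, $F$ is continuous in $\Gamma$, because the boundary of the rejection event lies in finitely many coordinate hyperplanes. We may therefore assume that $\Gamma$ is positive definite. The repeated vector satisfies the hypotheses of Lemma~\ref{lem:rank}, and Cauchy--Schwarz gives
\begin{equation}\label{eq:row}
 t\sum_j|\rho_{ij}|\le\lambda.
\end{equation}

\subsection{The jump identity}

To \emph{set $i$ to zero} or \emph{to one} is to give all its copies that p-value. For $A\subseteq I$, let $R_A$ be the count when the members of $A$ are set to zero. We write $R_i$, $R_{ij}$ and $R_{ijn}$ for small sets.

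Fix $i$ and write $Z_n=\rho_{in}x+\epsilon_n$, where $x=Z_i$ and the residuals $\epsilon_n$ are independent of $Z_i$. With the residuals fixed, $R_i=R_i(x)$ is a step function of $x$. Almost surely, no two representatives meet thresholds at the same $x$, so each jump is caused by one $j\ne i$. Put
\[
 \Psi_x(R)=\Bigl(1-\frac{p(x)}{tR}\Bigr)_+,\qquad W(x)=\min\{1,p(x)/t\}.
\]
The \emph{size} of a jump at $x>0$ is $|\Psi_x(R_i(x+))-\Psi_x(R_i(x-))|$. Let $T_{ij}^+$ be $tw_i$ times the expected total size of the upward jumps caused by $j$. Define $T^-_{ij}$ in the same way for downward jumps.

\begin{lemma}\label{lem:jump}
For any multiplicities, $\alpha-F=\sum_{i\ne j}(T_{ij}^+-T_{ij}^-)$.
\end{lemma}

\begin{proof}
Representative $i$ is rejected exactly when $P_i\le tR_i$, and then $R=R_i$. Thus $F=\sum_iw_i\Expect[\one\{P_i\le tR_i\}/R_i]$. By the symmetry $Z\mapsto-Z$, we may condition on $Z_i>0$ in the $i$th term. Then $P_i=p(x)$ is uniform and independent of the residuals.

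The function $x\mapsto\Psi_x(R_i(x))$ goes from $0$ to $1$ on $(0,\infty)$. Between jumps its differential is $-\one\{p\le tR_i\}\,dp/(tR_i)$. Hence the sum of its signed jumps is
\[
 1-\frac1t\int_0^1\frac{\one\{p\le tR_i\}}{R_i}\,dp.
\]
Multiply by $tw_i$, take expectations and sum over $i$.
\end{proof}

There are no jumps when $\Gamma$ is the identity, so $F=\alpha$ in that case.

We also need a formula for $T^\pm_{ij}$. These terms vanish if $\rho_{ij}=0$. Otherwise change the sign of $Z_j$ so that $\rho=\rho_{ij}>0$. Let $R^-$ be the count with $i$ set to zero and $j$ set to one, so that $1\le R^-<R_{ij}$. The count $R_i$ equals $R_{ij}$ if $|Z_j|\ge c_{R_{ij}}$, and it equals $R^-$ otherwise. Define
\[
 \chi_l(x)=\one\{R_{ij}=l\}\{\Psi_x(l)-\Psi_x(R^-)\},\qquad
 \Pi_l(x,z)=\Expect[\chi_l(x)\mid Z_i=x,Z_j=z].
\]
Upward jumps occur at $Z_j=c_l$ and downward jumps at $Z_j=-c_l$, where $l=R_{ij}$. Let $f(\cdot\mid x)$ be the density of $Z_j$ given $Z_i=x$. The substitution $\epsilon_j=\pm c_l-\rho x$ gives
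\begin{equation}\label{eq:T}
 T_{ij}^\pm=tw_i\rho\sum_{l\le m}\int_0^\infty f(\pm c_l\mid x)\,\Pi_l(x,\pm c_l)\,dx.
\end{equation}
The following bounds are immediate from the definitions and \eqref{eq:quant}:
\begin{equation}\label{eq:basic}
\begin{gathered}
 0\le\chi_l(x)\le W(x)\one\{x\ge c_l\},\qquad
 f(-c_l\mid x)\le cKt\quad(l\le K,\ x\ge0),\\
 \int_0^\infty W\le2c,\qquad W(X)\le t^{99},\qquad\int_X^\infty W\le t^{99}.
\end{gathered}
\end{equation}

\subsection{Conditional estimates}

Call distinct representatives $i,j$ \emph{neighbors} if $|\rho_{ij}|>r$. The set $N_i$ of neighbors of $i$ has at most $D$ members. Put $s_i=\max_{j\ne i}|\rho_{ij}|$ and
\[
 e_i=t^{(1-s_i)/(1+s_i)}\ \text{ if }N_i\ne\varnothing,\qquad e_i=0\ \text{ otherwise}.
\]
In the first case $e_i\ge t^{1-r}$.

\begin{lemma}\label{lem:cond}
Let $A$ consist of at most three representatives, no two of them neighbors, and let $z\in[-X,X]^A$. For $n\notin A$, write $Z_n=\sum_{b\in A}\beta_{nb}Z_b+\zeta_n$ with $\zeta_n$ independent of $Z_A$, and put $g_n=\sum_{b\in A}|\rho_{bn}|$.
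\begin{enumerate}
\item[(i)] $\Prob(R_A>K\mid Z_A=z)\le t^{100}$. Also, for each $i$, the probability that $R_i(x)>K$ for some $x\in[0,X]$ is at most $t^{100}$.
\item[(ii)] Suppose $n$ has no neighbor in $A$. Then $|\beta_{nb}|\le2g_n$, and the density $f_n$ of $Z_n$ given $Z_A=z$ is at most one. For $k\le K$,
\[
 f_n(\pm c_k)\le t^{1-O(r)},\qquad|f_n(c_k)-f_n(-c_k)|\le t^{1-O(r)}g_n.
\]
If one entry $z_b$ runs through $[-c,c]$ with the residuals fixed, the probability that at least one such $n$ meets one of $\pm c_1,\dots,\pm c_K$ is at most $t^{-O(r)}\lambda$.
\item[(iii)] Suppose $n$ has exactly one neighbor $b\in A$, and put $Q(z)=\Prob(|Z_n|\ge c_K\mid Z_A=z)$. Then
\[
 Q(z)\le t^{-O(r)}e_b\quad\text{if }|z_b|\le c+1,\qquad
 \int_{c_K}^XW(z_b)Q(z)\,dz_b\le t^{-O(r)}e_b.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Gamma_A^{-1}=\mathrm{Id}+O(r)$, we have $\beta_{nb}=\rho_{bn}+O(r)$, $|\beta_{nb}|\le2g_n$ and $\sum_b|\beta_{nb}|\le4$.

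(i) Suppose the residuals give $R_A>K$ at $z$. If each entry of $Z_A$ is within $t^2/4$ of the corresponding entry of $z$, then every $Z_n$ is within $t^2$ of its value at $z$, and the event $\mathcal B$ of Lemma~\ref{lem:rank} occurs. This box has probability at least $t^{390}$, and $Z_A$ is independent of the residuals. The first claim follows. For the second, use an interval of length $t^2$ around a point $x$ with $R_i(x)>K$. It has probability at least $t^{103}$.

(ii) The conditional variance lies in $[1/2,1]$, and the conditional mean has absolute value at most $6Xg_n=O(r)c$. Thus $f_n$ and its derivative are at most $t^{1-O(r)}$ in absolute value wherever $|y|\ge(1-O(r))c$. The mean value theorem gives the bound on the difference. For $n$ to meet a threshold, $\zeta_n$ must lie in one of $2K$ intervals of length at most $4cg_n$, each at distance at least $(1-O(r))c$ from zero. This has probability at most $t^{1-O(r)}g_n$. Sum over $n$ using \eqref{eq:row}.

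(iii) Put $s=|\rho_{bn}|\le s_b$. The conditional mean is at most $s|z_b|+O(r)c$ in absolute value, and the variance is at most $1-s^2$. For some $y=(1-O(r))c\le c_K$ we therefore have
\[
 Q(z)\le2\exp\Bigl\{-\frac{(y-s|z_b|)_+^2}{2(1-s^2)}\Bigr\}.
\]
The first bound follows from $(1-s-\epsilon)_+^2\ge(1-s)^2-2\epsilon(1-s)$, with $\epsilon=O(r)$. The second follows from $W(x)\le e^{-x^2/2}/t$ and
\[
 x^2+\frac{(y-sx)_+^2}{1-s^2}\ge\frac{2y^2}{1+s}\qquad(x\ge y).\qedhere
\]
\end{proof}

\subsection{Close pairs}

Call $j\ne i$ \emph{close} to $i$ if they are neighbors or have a common neighbor, and \emph{distant} otherwise. The set $E_i$ of representatives close to $i$ has at most $2D^2$ members. It is empty when $N_i$ is empty.

\begin{lemma}\label{lem:close}
For every $i$, $\sum_{j\in E_i}(T_{ij}^+-T_{ij}^-)\ge t^{1+O(\theta/r)}e_i$.
\end{lemma}

\begin{proof}
Assume $N_i\ne\varnothing$.

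\paragraph{Downward jumps.}
By \eqref{eq:basic}, the terms of \eqref{eq:T} with $l\le K$ contribute at most $t^{2-O(\theta)}$ to $T_{ij}^-$. Each $j$ causes at most $2m$ jumps. A jump with $l>K$ either requires $R_i(x)>K$ for some $x\le X$, or has size at most $W(X)$. Lemma~\ref{lem:cond}(i) bounds the contribution of these jumps by $t^{90}$. Hence $\sum_{j\in E_i}T_{ij}^-\le t^{2-O(\theta)}$. Since $e_i\ge t^{1-r}$ and $\theta/r=r/C_2$, this is negligible compared with the claimed bound.

\paragraph{An event producing an upward jump.}
Choose $j$ with $\rho_{ij}=s=s_i$, changing its sign if necessary. Put $\sigma=\sqrt{1-s^2}$ and $\gamma=\sigma/c$, and define
\[
 U=\{(1-s)c_K-2\gamma\le\epsilon_j\le(1-s)c_K-\gamma\},\qquad
 x_1=c_K+\frac{c_1-c_K+2\gamma}s.
\]
On $U$, the standard normal variable $\xi=\epsilon_j/\sigma$ lies in an interval of length $1/c$, within $2/c$ of
\[
 \xi_0=\frac{c_K\sigma}{1+s}\le c\sqrt{\frac{1-s}{1+s}}.
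\]
Thus $\Prob(U)\ge t^\theta e_i$. By \eqref{eq:quant}, $c_1+2\gamma\le x_1\le(1+2\theta/r)c$, so $p(x_1)\ge t^{1+O(\theta/r)}$. Direct substitution shows that, on $U$,
\begin{equation}\label{eq:enter}
 Z_j\ge c_1\ \text{ at }x=x_1,\qquad 0<Z_j<c_k\ \text{ at }x=c_k+\gamma/2\quad(k\le K).
\end{equation}

Given $U$, the following statements hold throughout $c_K\le x\le x_1$ with probability at least $1/2$:
\begin{enumerate}
\item[(a)] $R_i(x)\le K$;
\item[(b)] no distant representative meets one of $\pm c_1,\dots,\pm c_K$;
\item[(c)] no close representative $n$ has $\operatorname{sign}(\rho_{in})Z_n\le-c_K$.
\end{enumerate}
Statement (a) fails with conditional probability at most $t^{100}/\Prob(U)\le t^{98}$.

For (b), condition on $\xi$. Then $\epsilon_n$ has variance at most one and mean $\xi\operatorname{Cov}(\epsilon_n,\xi)$. The covariance equals $(\rho_{jn}-s\rho_{in})/\sigma$ and is at most one in absolute value. A distant $n$ is a neighbor of neither $i$ nor $j$, so this mean is at most $2rc+2/c$ in absolute value. As in Lemma~\ref{lem:cond}(ii), $n$ meets a threshold with probability at most $t^{1-O(r)}|\rho_{in}|$. The sum over $n$ is at most $t^{\eta/2-O(r)}$.

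Failure of (c) at $n$ requires $|\epsilon_n|\ge c_K\ge(1-\theta)c$. The conditional mean of $\epsilon_n$ has absolute value at most $|\xi|\le(1-r/2)c$, because $s>r$. Failure thus has probability at most $2t^{r^2/16}$ for each of at most $2D^2$ representatives. All three failure probabilities tend to zero.

\paragraph{The size of the jump.}
Suppose that $U$ and (a)--(c) hold. On $[c_K,x_1]$, every indicator $\one\{|Z_n|\ge c_k\}$ with $k\le K$ is nondecreasing in $x$, and only those of close representatives change. By (a), the count $R_i(x)$ and the rejected set increase with $x$, and all jumps are caused by members of $E_i$.

Let $k=R_i(x_1)$ and $x_0=c_k+\gamma/2$. By \eqref{eq:enter}, $j$ is rejected at $x_1$. If $R_i(x_0)=k$, the two nested rejected sets would have the same number of tests and so would coincide. This is impossible, since $|Z_j|<c_k$ at $x_0$. Hence $R_i$ jumps up to $k$ at some $x\in[x_0,x_1]$. The size of this jump is at least
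\[
 \Psi_x(k)-\Psi_x(k-1)\ge\min\Bigl\{1-\frac{p(x_0)}{p(c_k)},\ \frac{p(x_1)}{tK^2}\Bigr\}
 \ge\min\{\sigma/4,\ t^{O(\theta/r)}\}.
\]
The separation assumption gives $\sigma\ge t^{2\theta}/2$. Multiplying by $tw_i\Prob(U)/2$ completes the proof.
\end{proof}

\subsection{Distant pairs}

\begin{lemma}\label{lem:distant}
Let $i,j$ be distant, and put $g_n=|\rho_{in}|+|\rho_{jn}|$ and
\[
 H_{ij}=e_i+e_j+t\sum_{n\ne i,j}g_n(g_n+\lambda+e_n).
\]
Then $T_{ij}^+-T_{ij}^-\ge t^{2+O(\theta)}\rho_{ij}^2-t^{2-O(r)}|\rho_{ij}|H_{ij}$.
\end{lemma}

\begin{proof}
We may assume $\rho=\rho_{ij}>0$. The sets $N_i$ and $N_j$ are disjoint. Let $J$ be the set of representatives outside $\{i,j\}\cup N_i\cup N_j$. By \eqref{eq:T}, $T^+_{ij}-T^-_{ij}=tw_i\rho(M-E)$, where
\begin{align*}
 M&=\sum_l\int_0^\infty\{f(c_l\mid x)-f(-c_l\mid x)\}\,\Pi_l(x,c_l)\,dx,\\
 E&=\sum_l\int_0^\infty f(-c_l\mid x)\{\Pi_l(x,-c_l)-\Pi_l(x,c_l)\}\,dx.
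\end{align*}
It suffices to prove
\begin{equation}\label{eq:ME}
 M\ge t^{1+O(\theta)}\rho-t^{1-O(r)}(e_i+e_j),\qquad|E|\le t^{1-O(r)}H_{ij}.
\end{equation}

\paragraph{1. The main term.}
The integrand of $M$ is nonnegative. Keep only $l\le K$ and $c_1\le x\le c_1+1/c$. In this range $0\le c_l-\rho x\le(1-\rho)c_l$, so $f(c_l\mid x)\ge\phi(c_l)\ge t$. Consequently
\[
 f(c_l\mid x)-f(-c_l\mid x)=f(c_l\mid x)\bigl(1-e^{-2\rho xc_l/(1-\rho^2)}\bigr)\ge t\rho.
\]
In the same range, $\chi_l(x)\ge\one\{R_{ij}=l\}\,p(x)/(tK^2)\ge t^{O(\theta)}\one\{R_{ij}=l\}$.

Couple the laws given $Z_i=x$ and $Z_j=c_l$, for all $l\le K$, through common residuals. Let $R^0$ be the largest crossing rank not exceeding $K$ at $Z_j=c_1$, with $i,j$ set to zero and $N_i\cup N_j$ set to one. By Lemma~\ref{lem:cond}(ii), outside an event of probability $t^{-O(r)}\lambda$, no member of $J$ meets any of the first $K$ thresholds as $Z_j$ varies. Now fix $l\le K$. By parts (i) and (iii), outside a further event of probability $t^{100}+t^{-O(r)}(e_i+e_j)$, at $Z_j=c_l$ we have $R_{ij}\le K$ and $|Z_n|<c_K$ for all $n\in N_i\cup N_j$. Outside both events, $R_{ij}=R^0$ at $Z_j=c_l$. Summing over the values of $R^0$ gives
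\[
 \sum_{l\le K}\Prob(R_{ij}=l\mid Z_i=x,Z_j=c_l)\ge\tfrac12-t^{-O(r)}(e_i+e_j).
\]
Integration over $x$ proves the first bound in \eqref{eq:ME}.

\paragraph{2. Removing the neighbors of $i$ and $j$.}
Define $\chi_l^0$, $\Pi_l^0$ and $E^0$ as before, but with the members of $N_i\cup N_j$ set to one. We claim that
\begin{equation}\label{eq:remove}
 |E-E^0|\le t^{1-O(r)}(e_i+e_j).
\end{equation}
There is nothing to prove if $N_i\cup N_j$ is empty, so assume $e_i+e_j\ge t$. We have $\chi_l=\chi_l^0$ unless $R_{ij}>K$ or $|Z_n|\ge c_K$ for some $n\in N_i\cup N_j$.

For $l\le K$ and $x\le X$, use \eqref{eq:basic} and Lemma~\ref{lem:cond}(i) and (iii). The integral bound in (iii) handles $N_i$, and the pointwise bound handles $N_j$. For $l>K$ and $x\le X$, both $\Pi_l$ and $\Pi_l^0$ are at most $t^{100}$ by part (i). For $x>X$, use $\int_X^\infty W\le t^{99}$. Since $f\le1$, the last two ranges contribute at most $t^{90}$. This proves \eqref{eq:remove}.

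\paragraph{3. The second cancellation.}
For fixed $x$, $\chi_l^0(x)$ is a step function of $(|Z_n|)_{n\in J}$. Let $\Delta_{nk}$ be its value when $|Z_n|$ is just above $c_k$ minus its value when $|Z_n|$ is just below $c_k$. This is a function of the remaining coordinates in $J$, and $|\Delta_{nk}|\le W(x)$. It vanishes unless $R_{ijn}\ge\max(k,l)$.

Given $Z_i=x$ and $Z_j=z$, the vector $Z_J$ is a nondegenerate Gaussian whose mean is linear in $z$ and whose covariance is fixed. Differentiating its density and integrating by parts gives
\begin{equation}\label{eq:second}
 \partial_z\Pi_l^0(x,z)=\sum_{n\in J}\beta_{nj}\sum_{k\le m}
 \{f_n(c_k)V_{nk}(c_k)-f_n(-c_k)V_{nk}(-c_k)\}.
\end{equation}
Here $\beta_{nj}$ and $f_n$ are as in Lemma~\ref{lem:cond} with $A=\{i,j\}$, and
\[
 V_{nk}(y)=\Expect[\Delta_{nk}\mid Z_i=x,Z_j=z,Z_n=y].
\]
We integrate \eqref{eq:second} over $|z|\le c_l$ and insert the result into $E^0$. Recall that $|\beta_{nj}|\le2g_n$.

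If $x\le X$ and $\max(k,l)>K$, then $|V_{nk}(\pm c_k)|\le t^{100}$ by Lemma~\ref{lem:cond}(i) with $A=\{i,j,n\}$. If $x>X$, then $|V_{nk}|\le W(x)$. All the densities are at most one, and there are at most $t^{-2}$ pairs $(k,l)$. These terms contribute at most $t^{90}\sum_{n\in J}g_n\le t^2\lambda\sum_{n\in J}g_n$.

Now let $x\le X$ and $k,l\le K$. Couple the laws given $Z_n=c_k$ and $Z_n=-c_k$ through common residuals. The two values of $\Delta_{nk}$ agree if $R_{ijn}\le K$ in both cases and the indicators $\one\{|Z_{n'}|\ge c_{k'}\}$ agree for all $n'\in J\setminus\{n\}$ and $k'\le K$. No member of $J$ is a neighbor of $i$ or $j$. We can therefore apply Lemma~\ref{lem:cond} with $A=\{i,j,n\}$, using part (ii) when $n'\notin N_n$ and part (iii) when $n'\in N_n$. Together with part (i), this gives
\[
 |V_{nk}(c_k)-V_{nk}(-c_k)|\le t^{-O(r)}(\lambda+e_n).
\]
By the density bounds in Lemma~\ref{lem:cond}(ii), the expression in braces in \eqref{eq:second} has absolute value at most $t^{1-O(r)}(g_n+\lambda+e_n)$. Multiply by $2g_n$ and by $f(-c_l\mid x)\le cKt$, sum over $k,l\le K$, and integrate over $z$ and $x$. We obtain
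\[
 |E^0|\le t^{2-O(r)}\sum_{n\in J}g_n(g_n+\lambda+e_n).
\]
With \eqref{eq:remove}, this proves the second bound in \eqref{eq:ME}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sep}}

Put $S=\sum_{i\ne j}\rho_{ij}^2$ and $G=t\sum_ie_i+t^2S$. For each $i$ with $N_i\ne\varnothing$, we have $t^2\sum_{j\in E_i}\rho_{ij}^2\le2D^2t^2\le te_i$. The positive terms in Lemmas~\ref{lem:close} and~\ref{lem:distant} therefore sum to at least $t^{O(\theta/r)}G$.

For the errors, put $b_i=t\sum_{j\ne i}|\rho_{ij}|$. Then $b_i\le\lambda$ and $b_i^2\le t\sum_{j\ne i}\rho_{ij}^2$. Multiply each part of $H_{ij}$ by $t^2|\rho_{ij}|$ and sum over $i\ne j$. Using symmetry in $i$ and $j$, the four parts contribute at most the following amounts:
\begin{align*}
 e_i+e_j&:\quad 2t\sum_ib_ie_i\le2\lambda t\sum_ie_i,\\
 t\sum_ng_n^2&:\quad 4t^2\sum_ib_i\sum_{n\ne i}\rho_{in}^2\le4\lambda t^2S,\\
 \lambda t\sum_ng_n&:\quad 2\lambda t\sum_ib_i^2\le2\lambda t^2S,\\
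 t\sum_ng_ne_n&:\quad 2t^2\sum_ne_n\sum_{i\ne n}|\rho_{in}|b_i\le2\lambda^2t\sum_ne_n.
\end{align*}
The total is at most $6\lambda G$. Lemma~\ref{lem:jump} now gives
\[
 \alpha-F\ge\bigl(t^{O(\theta/r)}-t^{\eta/2-O(r)}\bigr)G\ge t^{\eta/4}G\ge t^3S,
\]
provided $C_1$ and $C_2$ are large enough. \qed

\section{Nearly identical statistics and proof of Theorem~\ref{thm:main}}\label{app:contraction}

Return to the original vector $Z$. Define the distance between tests $i$ and $j$ to be $\sqrt{2(1-|\Sigma_{ij}|)}$. Choose a maximal set $I$ of tests whose pairwise distances exceed $t^{2\theta}$. Assign each test $j$ to some $\pi(j)\in I$ at distance at most $t^{2\theta}$, with $\pi(i)=i$ on $I$. Change signs outside $I$ so that $\Sigma_{j\pi(j)}>0$. Then
\[
 d=\max_j\operatorname{Var}(Z_j-Z_{\pi(j)})^{1/2}\le t^{2\theta},
\]
and \eqref{eq:A} gives $w_i=|\pi^{-1}(i)|\le D$.

For $J\subseteq[m]=\{1,\dots,m\}$, let $Z^J$ be obtained by replacing $Z_j$ with $Z_{\pi(j)}$ for each $j\in J$. Let $F^J$ be its rejection probability. No coordinate of $Z$ appears more than $D$ times in $Z^J$, so Lemma~\ref{lem:rank} applies to every $Z^J$. The fully replaced vector satisfies the hypotheses of Proposition~\ref{prop:sep}. Hence
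\begin{equation}\label{eq:contracted}
 F^{[m]}\le\alpha-t^3S,\qquad S=\sum_{i\ne j\in I}\Sigma_{ij}^2.
\end{equation}

\begin{lemma}\label{lem:replace}
If $J\subseteq J'$, the probability that Simes rejects for $Z^J$ but not for $Z^{J'}$ is at most $t^{50}d$.
\end{lemma}

\begin{proof}
Put $\Delta=\max_j|Z_j-Z_{\pi(j)}|$, so that $\Prob(\Delta>y)\le m e^{-y^2/(2d^2)}$ when $d>0$. Suppose rank $k$ crosses for $Z^J$ but not for $Z^{J'}$, and let $B=\{j:|Z^J_j|\ge c_k\}$. Some $j\in B$ has $|Z_j^{J'}|<c_k$. Then $\pi(j)\notin B$, so $k<m$. Every member $n$ of $B\cup\{\pi(j)\}$ satisfies $|Z_n^{J'}|\ge c_k-\Delta$. Thus rank $k+1$ crosses for $Z^{J'}$ unless $\Delta>c_k-c_{k+1}$.

Suppose $d\ge t^3$. For $k\le K$, \eqref{eq:quant} gives $c_k-c_{k+1}\ge t^{3\theta/2}$, and $\Prob(\Delta>t^{3\theta/2})\le t^{500}$. A crossing at a rank above $K$ has probability at most $t^{500}$ by Lemma~\ref{lem:rank}. The sum is at most $t^{50}d$.

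If $0<d<t^3$, use the fact that every gap is at least $t^2$. In this case $\Prob(\Delta>t^2)\le t^{-1}(d/t^2)^{60}\le t^{50}d$. The case $d=0$ is trivial.
\end{proof}

This error is absorbed by \eqref{eq:contracted} unless $S$ is very small. In the remaining case, we show that the replacement itself creates enough rejections.

\begin{lemma}\label{lem:loss}
Suppose $S\le t^{30}$ and $d>0$. Let $j$ attain $d$, and put $J=[m]\setminus\{j\}$. The probability that Simes rejects for $Z^{[m]}$ but not for $Z^J$ is at least $t^4d$.
\end{lemma}

\begin{proof}
Put $i=\pi(j)$ and $\kappa=1-\alpha\ge t^\delta$, and note that $c_m\ge\kappa$. Write $Z_j=\rho Z_i+\sigma\xi$, where $\xi$ is standard normal and independent of $Z_i$. Here $\rho=1-d^2/2$ and $d/2\le\sigma\le d$. Regress the other representatives on $Z_i=x$. Let $\Omega$ be the event, determined by $\xi$ and the residuals, that the following hold:
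\begin{enumerate}
\item[(a)] no other representative meets any threshold $\pm c_k$ for $|x|\le c+1$;
\item[(b)] in this range of $x$, the vector $Z^{[m]}$ with $i$ set to one has no crossing;
\item[(c)] $\kappa/4<|\xi|<4/\kappa$.
\end{enumerate}
The regression coefficients are at most $t^{15}$ in absolute value, so (a) fails with probability at most $4(c+1)m^2t^{15}\le t$. By \eqref{eq:contracted}, $Z^{[m]}$ has no crossing with probability at least $\kappa$, and setting $i$ to one cannot create a crossing. Also $\Prob(|Z_i|>c+1)\le t$, and (c) fails with probability at most $\kappa/3$. Hence $\Prob(\Omega)\ge\kappa/2$.

On $\Omega$, the count $l=R_i$ for $Z^{[m]}$ is constant for $|x|\le c+1$, and $l\ge w_i\ge2$. Suppose in addition that $Z_i$ and $\xi$ have opposite signs and that
\[
 c_l\le|Z_i|\le c_l+t^2d.
\]
Then $|Z_i|<c_{l-1}$ by \eqref{eq:quant}, and $|Z_j|=\rho|Z_i|-\sigma|\xi|<c_l$ by (c). Rank $l$ crosses for $Z^{[m]}$. For $Z^J$, no rank above $l$ crosses, by the definition of $l$. At rank $l$ only $l-1$ tests are counted. At lower ranks the tests assigned to $i$ are not counted, so (b) excludes a crossing.

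Since $Z_i$ is independent of $\xi$ and the residuals, this event has probability at least $(\kappa/2)\,t^2d\,\phi(c_1+t^2)\ge t^4d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $F_\Sigma(\alpha)=F^\varnothing$. There are three cases.

If $d=0$, then $F_\Sigma(\alpha)=F^{[m]}\le\alpha-t^3S$. This is strictly below $\alpha$ unless $S=0$, and $d=S=0$ means that $\Sigma\in\mathcal E_m$.

If $d>0$ and $S>t^{30}$, then Lemma~\ref{lem:replace} and \eqref{eq:contracted} give $F_\Sigma(\alpha)\le\alpha-t^{33}+t^{50}<\alpha$.

If $d>0$ and $S\le t^{30}$, take $J$ from Lemma~\ref{lem:loss}. Applying Lemma~\ref{lem:replace} to $\varnothing\subseteq J$ and to $J\subseteq[m]$ gives
\[
 F_\Sigma(\alpha)\le F^J+t^{50}d\le F^{[m]}-t^4d+2t^{50}d<\alpha.
\]

Conversely, if $\Sigma\in\mathcal E_m$, the representatives are independent and $d=0$. Lemma~\ref{lem:jump} then gives $F_\Sigma(\alpha)=\alpha$.
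\end{proof}

\begin{thebibliography}{99}
\bibitem[Benjamini and Yekutieli(2001)]{by} Benjamini, Y. and Yekutieli, D. (2001). The control of the false discovery rate in multiple testing under dependency. \emph{Ann. Statist.} 29, 1165--1188.
\bibitem[Bodnar and Dickhaus(2017)]{bodnar} Bodnar, T. and Dickhaus, T. (2017). On the Simes inequality in elliptical models. \emph{Ann. Inst. Statist. Math.} 69, 215--230.
\bibitem[Chi et~al.(2025)]{chi} Chi, Z., Ramdas, A. and Wang, R. (2025). Multiple testing under negative dependence. \emph{Bernoulli} 31. arXiv:2212.09706.
\bibitem[Clarke and Hall(2009)]{clarkehall} Clarke, S. and Hall, P. (2009). Robustness of multiple testing procedures against dependence. \emph{Ann. Statist.} 37, 332--358.
\bibitem[Dobriban(2026)]{dobriban} Dobriban, E. (2026). The Benjamini--Hochberg procedure can fail to control the FDR for correlated two-sided Gaussian tests. arXiv:2607.12208.
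\bibitem[Fithian and Lei(2022)]{fithian} Fithian, W. and Lei, L. (2022). Conditional calibration for false discovery rate control under dependence. \emph{Ann. Statist.} 50, 3091--3118.
\bibitem[Karlin and Rinott(1981)]{karlin} Karlin, S. and Rinott, Y. (1981). Total positivity properties of absolute value multinormal variables with applications to confidence interval estimates and related probabilistic inequalities. \emph{Ann. Statist.} 9, 1035--1049.
\bibitem[Lei(2026)]{lei} Lei, L. (2026). How much can Gaussian dependence inflate the Benjamini--Hochberg procedure's FDR? arXiv:2607.14812.
\bibitem[Lyu and Wang(2026)]{lyuwang} Lyu, C. and Wang, R. (2026). On the false discovery rate of one-sided p-values under Gaussian dependence. arXiv:2611.19589.
\bibitem[Pisier(1986)]{pisier} Pisier, G. (1986). Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206, 167--241. Springer.
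\bibitem[Samuel-Cahn(1996)]{samuelcahn} Samuel-Cahn, E. (1996). Is the Simes improved Bonferroni procedure conservative? \emph{Biometrika} 83, 928--933.
\bibitem[Sarkar(1998)]{sarkar} Sarkar, S.~K. (1998). Some probability inequalities for ordered MTP$_2$ random variables: a proof of the Simes conjecture. \emph{Ann. Statist.} 26, 494--504.
\bibitem[Shang and Guo(2026)]{shangguo} Shang, Z. and Guo, W. (2026). A dimension-free bound on the FDR of the Benjamini--Hochberg procedure under slowly decaying Gaussian correlations. arXiv:2611.32898.
\bibitem[Simes(1986)]{simes} Simes, R.~J. (1986). An improved Bonferroni procedure for multiple tests of significance. \emph{Biometrika} 73, 751--754.
\bibitem[Wei(2026)]{wei} Wei, Z. (2026). Uniform FDR consistency of the Benjamini--Hochberg procedure under Gaussian dependence. arXiv:2611.40273.
\bibitem[Zhang(2026)]{zhang} Zhang, X. (2026). Exact Simes inequalities for two-sided Gaussian tests. arXiv:2611.02513.
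\end{thebibliography}
\end{document}
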